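\documentclass{article}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dop}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cp}[1]{\mathcal{C}^{#1}_{\uparrow}}
\newcommand{\Ls}{\Lambda_{\star}}
\newcommand{\cp}{\overset{P}{\to}}
\newcommand{\cl}{\overset{\mathcal{L}}{\to}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the joint asymptotic normality of adaptive estimators
for an ergodic diffusion with observation noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

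\begin{document}
\maketitle

\begin{abstract}
Nakakita and Uchida proved that, for an ergodic diffusion observed with additive
noise, their adaptive estimators of the noise variance, the diffusion parameter and
the drift parameter are jointly asymptotically normal and asymptotically independent.
We give a short, self-contained proof. Up to negligible terms, the three estimating
functions form a single $1$-dependent sum with slowly varying weights. One martingale
approximation gives its limit law, and the covariance is computed with the state of
the diffusion frozen. No Hessian of a quasi-likelihood is used, and the tuning
parameter needs no case distinction. The proof requires only two derivatives of the
coefficients, and the noise need not be symmetric or have independent components.
\end{abstract}

\section{Introduction}

Let $X$ be an ergodic $\R^d$-valued solution of
\begin{align*}
\dop X_t=b(X_t,\beta)\,\dop t+a(X_t,\alpha)\,\dop w_t,\qquad X_0=x_0,
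\end{align*}
driven by an $r$-dimensional Wiener process $w$ independent of $x_0$. The parameters
$\alpha$ and $\beta$ range over compact convex sets $\Theta_1\subset\R^{m_1}$ and
$\Theta_2\subset\R^{m_2}$, and their true values $\alpha^\star$ and $\beta^\star$ are
interior points. The data are
\begin{align*}
Y_{ih_n}=X_{ih_n}+\Ls^{1/2}\varepsilon_{ih_n},\qquad i=0,\ldots,n,
\end{align*}
with standardised i.i.d.\ errors $\varepsilon_{ih_n}$, an unknown positive
semi-definite matrix $\Ls$, and a step such that $h_n\to0$ and $nh_n\to\infty$.

For data without noise, quasi-likelihood and adaptive estimation are well understood
(see \cite{K97}, \cite{Y11} and \cite{UY12}). Noisy data on a fixed time interval are
treated by pre-averaging in \cite{PV09} and \cite{JLMPV09}. In the ergodic setting,
Favetto \cite{Fa14,Fa16} built estimators from local means, using expansions related
to those of Gloter \cite{Gl00} for integrated diffusions. Nakakita and Uchida
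\cite{NU17} estimate $\Ls$, $\alpha^\star$ and $\beta^\star$ one after another. Their
main result, Theorem 3.1.3 of \cite{NU17}, is the joint asymptotic normality of the
three estimators at three different rates. The journal version \cite{NU19} modifies
the quasi-likelihood for the drift, and \cite{NU18} builds on the same expansions to
obtain convergence of moments under further assumptions.

The proof in \cite{NU17} starts with a series of conditional moment expansions and
three uniform laws of large numbers. It then splits the two scores into seven and four
terms, regroups the leading terms into martingales, and computes the conditional
covariances of five martingales pair by pair. Finally it finds the limits of five
blocks of second derivatives of the quasi-likelihoods. We replace this by three steps.
\begin{enumerate}
\item An exact formula for the increment of the local means shows that the residuals
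are, up to negligible terms, linear or quadratic in a $1$-dependent sequence
(Proposition \ref{pro:exp}).
\item One bound for weighted sums of the residuals, uniform in the parameters, gives
consistency and also lets us insert the estimators in the weights (Proposition
\ref{pro:unif}).
\item One central limit theorem for $1$-dependent sequences with slowly varying weights
treats the three estimators together (Proposition \ref{pro:clt}). The limit covariance
of the two scores then comes from the two autocovariance matrices \eqref{eq:Gamma}.
\end{enumerate}

Each device is known separately, and our contribution is the way they are combined.
Writing an increment of local means as a weighted integral is standard in pre-averaging
\cite{PV09,JLMPV09}. This formula also occurs in \cite{NU17}, as does the splitting of
sums modulo $3$. The martingale approximation is Gordin's \cite{Go69}, and the
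regroupings in \cite{NU17} can be seen as instances of it. Sobolev embeddings are used
for statistical random fields in \cite{Y11}. The use of equicontinuity of the score in
place of its derivative goes back to Huber \cite{Hu67}; see \cite{Ni09} for diffusions.

Section 2 fixes the notation and assumptions, Section 3 states the results, and
Section 4 concludes. Section 5 contains the proofs, which use only textbook results.
The noise detection test of \cite{NU17} is a separate matter and is not discussed.

\section{Local means, notations and assumptions}

\subsection{Local means}

Let $n=k_np_n$ with positive integers $k_n$ and $p_n$, and put
\begin{align*}
\Delta_n:=p_nh_n,\qquad T_n:=k_n\Delta_n=nh_n,\qquad \rho_n:=\frac1{p_n\Delta_n}.
\end{align*}
The local means are
\begin{align*}
\bar Y_j:=\frac1{p_n}\sum_{i=0}^{p_n-1}Y_{j\Delta_n+ih_n},\qquad j=0,\ldots,k_n-1,
\end{align*}
and $\bar X_j$ is defined likewise. The averaged noise has variance of order $1/p_n$,
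and an increment of $X$ over one block has variance of order $\Delta_n$. Thus $\rho_n$
is a noise-to-signal ratio.

\subsection{Notations and assumptions}

\begin{enumerate}
\item For vectors or matrices of the same size, $A[B]:=\tr(AB^\top)$,
$|A|:=A[A]^{1/2}$ and $A^{\otimes2}:=AA^\top$. Superscripts denote components, and
$\nu_0(f):=\int f\,\dop\nu_0$.
\item $c(x,\alpha):=a(x,\alpha)^{\otimes2}$. We write $a(x)$, $b(x)$ and $c(x)$ for
the values at the true parameters.
\item With $\rho:=\lim\rho_n$ as in (BH) below, $K$ is the set of
$\gamma=(\alpha,\beta,L)$ such that $\alpha\in\Theta_1$, $\beta\in\Theta_2$ and $L$ is
a symmetric positive semi-definite matrix with $|L|\le\rho|\Ls|+1$. It is a compact
convex set with non-empty interior in a space of dimension $m:=m_1+m_2+d(d+1)/2$. We put
\begin{align*}
\gamma^\star:=(\alpha^\star,\beta^\star,\rho\Ls),\qquad
S(x,\alpha,L):=c(x,\alpha)+3L,\qquad S_\alpha:=S(\cdot,\alpha,\rho\Ls).
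\end{align*}
\item $\Cp{l}$ is the class of $C^l$ functions of $(x,\gamma)\in\R^d\times K$ whose
derivatives of orders $0,\ldots,l$ are bounded by $C(1+|x|)^C$ for some $C$. They may
be vector- or matrix-valued and need not depend on all the variables.
\item The limit contrasts are
\begin{align*}
\mathbb Y_1(\alpha)&:=-\frac12\nu_0\Bigl(S_\alpha^{-1}[S_{\alpha^\star}]-d
+\log\frac{\det S_\alpha}{\det S_{\alpha^\star}}\Bigr),\\
\mathbb Y_2(\beta)&:=-\frac12\nu_0\Bigl(S_{\alpha^\star}^{-1}
\bigl[(b(\cdot,\beta)-b(\cdot,\beta^\star))^{\otimes2}\bigr]\Bigr).
\end{align*}
\end{enumerate}

Our assumptions are the following.
\begin{enumerate}
\item[(B1)] $a,b\in\Cp2$.
\item[(B2)] The invariant law $\nu_0$ has moments of all orders, and
$t^{-1}\int_0^tf(X_s)\,\dop s\cp\nu_0(f)$ as $t\to\infty$ for every continuous $f$ of
polynomial growth.
\item[(B3)] $\sup_{t\ge0}\E|X_t|^q<\infty$ for every $q>0$.
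\item[(B4)] The $\varepsilon_{ih_n}$ are i.i.d.\ and independent of $(x_0,w)$. Their
law does not depend on $n$, and has mean $0$, covariance $I_d$ and moments of all orders.
\item[(B5)] $\inf_{x,\alpha}\det c(x,\alpha)>0$.
\item[(B6)] For some $\chi>0$, $\mathbb Y_1(\alpha)\le-\chi|\alpha-\alpha^\star|^2$ on
$\Theta_1$ and $\mathbb Y_2(\beta)\le-\chi|\beta-\beta^\star|^2$ on $\Theta_2$.
\item[(BH)] $\Delta_n\to0$, $T_n\to\infty$ and $\rho_n\to\rho\in[0,\infty)$.
\end{enumerate}

\begin{remark}
These conditions hold in the model of \cite{NU17} under its assumptions (A1)--(A7) and
(AH). Indeed, (B1) is part of (A1) and (A7), and (B2)--(B6) follow from (A2)--(A6).
Condition (AH) prescribes $h_n=p_n^{-\tau}$ with $\tau\in(1,2]$, which gives
\begin{align}\label{eq:rho}
\rho_n=p_n^{\tau-2}=\Delta_n^{\frac{2-\tau}{\tau-1}},\qquad
\rho=0\ \text{ if }\tau<2,\qquad\rho=1\ \text{ if }\tau=2.
\end{align}
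\end{remark}

\section{Main results}

\subsection{Adaptive ML-type estimation}

The noise variance is estimated by
$\hat\Lambda_n:=\frac1{2n}\sum_{i=0}^{n-1}(Y_{(i+1)h_n}-Y_{ih_n})^{\otimes2}$.

\begin{lemma}\label{lem:Lambda}
Under (B1), (B3), (B4) and $h_n\to0$, we have
$\hat\Lambda_n-\Ls=O_P(n^{-1/2}+h_n)$.
\end{lemma}

Put $y_j:=\bar Y_{j-1}$ and $U_j:=\Delta_n^{-1/2}(\bar Y_{j+1}-\bar Y_j)$. By
\eqref{eq:rho}, the quasi-likelihood functions of \cite{NU17} can be written as
\begin{align*}
\mathbb L_{1,n}(\alpha|\Lambda)&:=-\frac12\sum_{j=1}^{k_n-2}
\Bigl(\frac32S(y_j,\alpha,\rho_n\Lambda)^{-1}[U_j^{\otimes2}]
+\log\det S(y_j,\alpha,\rho_n\Lambda)\Bigr),\\
\mathbb L_{2,n}(\beta|\Lambda,\alpha)&:=-\frac12\sum_{j=1}^{k_n-2}
S(y_j,\alpha,\rho_n\Lambda)^{-1}
\bigl[(U_j-\Delta_n^{1/2}b(y_j,\beta))^{\otimes2}\bigr].
\end{align*}
Let $\hat\alpha_n$ be a measurable maximiser of $\mathbb L_{1,n}(\cdot|\hat\Lambda_n)$
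on $\Theta_1$, and $\hat\beta_n$ a measurable maximiser of
$\mathbb L_{2,n}(\cdot|\hat\Lambda_n,\hat\alpha_n)$ on $\Theta_2$.

\begin{theorem}\label{thm:cons}
Under (B1)--(B6) and (BH), $\hat\alpha_n\cp\alpha^\star$ and
$\hat\beta_n\cp\beta^\star$.
\end{theorem}

For $\kappa\le m_1$ and $\lambda\le m_2$, define the functions of $(x,\gamma)$
\begin{align*}
A_\kappa:=\tfrac34S^{-1}(\partial_{\alpha^\kappa}c)S^{-1},\qquad
f_\lambda:=S^{-1}\partial_{\beta^\lambda}b.
\end{align*}
With $\eta:=\Ls^{1/2}\varepsilon_0$ and all functions evaluated at $\gamma^\star$, let
\begin{align*}
W_1^{(l_1,l_2),(l_3,l_4)}&:=\Cov(\eta^{l_1}\eta^{l_2},\eta^{l_3}\eta^{l_4})
+\tfrac12\bigl(\Ls^{l_1,l_3}\Ls^{l_2,l_4}+\Ls^{l_1,l_4}\Ls^{l_2,l_3}\bigr),\\
W_2^{\kappa,\kappa'}&:=\nu_0\bigl(\tr\{A_\kappa cA_{\kappa'}c
+4\rho A_\kappa cA_{\kappa'}\Ls+12\rho^2A_\kappa\Ls A_{\kappa'}\Ls\}\bigr),\\
W_3^{\lambda,\lambda'}&:=\nu_0(f_\lambda^\top cf_{\lambda'}),\\
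J_2^{\kappa,\kappa'}&:=\tfrac23\nu_0\bigl(A_\kappa[\partial_{\alpha^{\kappa'}}c]\bigr),
\qquad
J_3^{\lambda,\lambda'}:=\nu_0\bigl(f_\lambda[\partial_{\beta^{\lambda'}}b]\bigr).
\end{align*}
As a matrix, $W_1$ is indexed in the same way as the half-vectorisation $\mathrm{vech}$.

\begin{theorem}\label{thm:main}
Under (B1)--(B6), (BH) and $k_n\Delta_n^2\to0$, the matrices $J_2$ and $J_3$ are
positive definite and
\begin{align*}
\begin{bmatrix}
\sqrt n\,\mathrm{vech}(\hat\Lambda_n-\Ls)\\
\sqrt{k_n}\,(\hat\alpha_n-\alpha^\star)\\
\sqrt{k_n\Delta_n}\,(\hat\beta_n-\beta^\star)
\end{bmatrix}
\cl\mathcal N\Bigl(0,\ \mathrm{diag}\bigl(W_1,\ J_2^{-1}W_2J_2^{-1},\
J_3^{-1}W_3J_3^{-1}\bigr)\Bigr).
\end{align*}
\end{theorem}

\begin{remark}
These statements contain those with the same numbers in \cite{NU17}. By
\eqref{eq:rho}, $W_2$, $W_3$, $J_2$ and $J_3$ are the matrices $I^{(2,2),\tau}$,
$I^{(3,3),\tau}$, $J^{(2,2),\tau}$ and $J^{(3,3),\tau}$ of that paper. If the
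components of $\varepsilon_0$ are independent, the covariance in the definition of
$W_1$ equals
\begin{align*}
\sum_{i=1}^d\bigl(\E|\varepsilon_0^i|^4-3\bigr)\prod_{s=1}^4(\Ls^{1/2})^{l_s,i}
+\Ls^{l_1,l_3}\Ls^{l_2,l_4}+\Ls^{l_1,l_4}\Ls^{l_2,l_3},
\end{align*}
so $W_1$ is also the matrix given there.
\end{remark}

\section{Conclusion}

The proof below explains the form of the limit. With the state frozen at $x$, the
increments $U_j$ behave like a Gaussian moving average with variance
$\frac23c(x)+2\rho\Ls$ and lag-one covariance $\frac16c(x)-\rho\Ls$. The matrices
$W_2$ and $W_3$ are the $\nu_0$-averages of the long-run covariances of its quadratic
and linear forms. The noise cancels from the latter because it enters as a difference.
The estimators $\hat\alpha_n$ and $\hat\beta_n$ are asymptotically independent because
centred Gaussian vectors have no third moments, so symmetry of the noise is not needed.

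\section{Proofs}

We drop the index $n$ from $h,p,k,\Delta,T$ and the estimators. Unless stated otherwise,
(B1)--(B5) and (BH) are assumed and $\sum_j$ runs over $1\le j\le k-2$. Note that
$k\to\infty$ and $1/p=\rho_n\Delta\le C\Delta\to0$. Since $\det S\ge\det c$, (B5) and
Cramer's rule show that $S^{-1}$ and $\log\det S$ are in $\Cp2$. Hence
$A_\kappa,f_\lambda\in\Cp1$. The following notation is used throughout.
\begin{enumerate}
\item $V=\Ord(u_n)$ means that the $L^q$-norms satisfy $\|V\|_q\le C_qu_n$ for all
$q\ge1$, uniformly in $n$ and in the indices on which $V$ depends. Such orders multiply
by H\"older's inequality, and conditional expectations preserve them.
\item $\eta_i:=\Ls^{1/2}\varepsilon_{ih}$, continued as an i.i.d.\ sequence for $i>n$.
The blocks
\begin{align*}
\omega_j:=\bigl((w_{j\Delta+s}-w_{j\Delta})_{0\le s\le\Delta},\
(\eta_{jp+i})_{0\le i<p}\bigr),\qquad j\ge0,
\end{align*}
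are i.i.d. Let $\Hc_j:=\sigma(x_0,\omega_0,\ldots,\omega_{j-1})$ and
$\E_j:=\E[\,\cdot\,|\Hc_j]$. Then $y_j$ is $\Hc_j$-measurable and $U_j$ is
$\Hc_{j+2}$-measurable.
\item An array $(V_j)$ is \emph{negligible} if $V_j$ is $\Hc_{j+2}$-measurable,
$V_j=\Ord(\Delta^{1/2})$ and $\E_{j-1}V_j=\Ord(\Delta)$.
\item For a function $g$ and an array $V$, we define random functions on $K$ by
\begin{align*}
\nu_n(g)(\gamma):=\frac1k\sum_jg(y_j,\gamma),\qquad
Z_n(g,V)(\gamma):=\frac1{\sqrt k}\sum_jg(y_j,\gamma)[V_j].
\end{align*}
\end{enumerate}

\subsection{Standard tools}

\begin{enumerate}
\item[(F1)] Let $(\mathcal F_i)$ be a filtration. If $V_i$ is
$\mathcal F_{i+3}$-measurable and $\E[V_i|\mathcal F_i]=0$, then
$\|\sum_{i=1}^NV_i\|_q\le C_q\sqrt N\max_i\|V_i\|_q$ for $q\ge2$. Indeed, each residue
class modulo $3$ is a martingale difference sequence, to which Burkholder's inequality
\cite[Theorem 2.10]{HH80} and Minkowski's inequality apply. This covers
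$\Hc_{j+2}$-measurable $V_j$ with $\E_{j-1}V_j=0$, and hence those with $\E_jV_j=0$.

\item[(F2)] The process $w$ is a Wiener process for
$\mathcal G_t:=\sigma(x_0,(\eta_i)_{i\ge0},(w_s)_{s\le t})$, and
$\Hc_j\subset\mathcal G_{j\Delta}$. If $H$ is $(\mathcal G_t)$-progressive and
$H_s=\Ord(u_n)$ on an interval of length $\ell$, then over this interval
$\int H\,\dop s=\Ord(u_n\ell)$ and $\int H\,\dop w=\Ord(u_n\ell^{1/2})$. These are the
Minkowski and Burkholder--Davis--Gundy inequalities.

\item[(F3)] Morrey's inequality \cite[Theorem 4.12]{AF03} holds on $K$, because bounded
convex domains are Lipschitz. For $F\in C^1(K)$ and $q\ge2m$ it gives
\begin{align*}
|F|_{\mathrm H}:=\sup_K|F|+\sup_{\gamma\ne\gamma'}
\frac{|F(\gamma)-F(\gamma')|}{|\gamma-\gamma'|^{1/2}}
\le C_q\Bigl(\int_K(|F|^q+|\partial_\gamma F|^q)\,\dop\gamma\Bigr)^{1/q}.
\end{align*}

\item[(F4)] If a real martingale difference array satisfies $\sum_j\E V_{n,j}^4\to0$
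and $\sum_jV_{n,j}^2\cp\sigma^2$ for a constant $\sigma^2\ge0$, then
$\sum_jV_{n,j}\cl\mathcal N(0,\sigma^2)$. See \cite{Mc74}, or \cite[Theorem 3.2]{HH80}
and the remarks following it.
\end{enumerate}

\subsection{Characteristics of local means}

The noise enters through $\delta_i:=\frac12(\eta_{i+1}-\eta_i)^{\otimes2}-\Ls$ and
\begin{align*}
D_j:=\frac1{\sqrt p}\sum_{i=jp}^{(j+1)p-1}\delta_i,\qquad
e_j:=\sqrt{\frac{\rho_n}p}\sum_{i=jp}^{(j+1)p-1}\eta_i,\qquad N_j:=e_{j+1}-e_j.
\end{align*}
These variables are centred, and they are $\Ord(1)$ by (F1). Moreover,
$\bar Y_j=\bar X_j+\Delta^{1/2}e_j$ and $\E e_j^{\otimes2}=\rho_n\Ls$. In particular
$y_j=\Ord(1)$ by (B3).

\begin{lemma}\label{lem:loc}
Let $g\in\Cp1$. Uniformly in $s\in[(j-1)\Delta,(j+2)\Delta]$,
\begin{align*}
\sup_{\gamma\in K}|g(X_s,\gamma)-g(y_j,\gamma)|=\Ord(\Delta^{1/2}),\qquad
\E_{j-1}\bigl(c(X_s)-c(y_j)\bigr)=\Ord(\Delta).
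\end{align*}
\end{lemma}

\begin{proof}
Let $z:=X_{(j-1)\Delta}$. By the equation for $X$, (B3) and (F2), $X_s-z$ is
negligible, uniformly in $s$. So is $y_j-z$, which is an average of such differences
plus $\Delta^{1/2}e_{j-1}$. The first bound now follows from the mean value theorem.
By Taylor's formula at $z$,
\begin{align*}
c(X_s)-c(y_j)=\partial_xc(z)\bigl((X_s-z)-(y_j-z)\bigr)+\Ord(\Delta).
\end{align*}
Since $z$ is $\Hc_{j-1}$-measurable, this gives the second bound.
\end{proof}

We have the exact formula
\begin{align*}
\bar X_{j+1}-\bar X_j=\int\phi_j(s)\,\dop X_s,\qquad
\phi_j:=\frac1p\sum_{i=0}^{p-1}\mathbf 1_{(j\Delta+ih,\,(j+1)\Delta+ih]}.
\end{align*}
The function $\phi_j$ takes values in $[0,1]$, vanishes outside
$[j\Delta,(j+2)\Delta]$ and has integral $\Delta$. It differs by at most
$1/p\le C\Delta$ from the tent function $(1-|s/\Delta-j-1|)_+$. Therefore
\begin{align}\label{eq:tent}
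\psi_n:=\frac1\Delta\int\phi_j^2\,\dop s=\frac23+\Ord(\Delta),\qquad
\frac1\Delta\int\phi_j\phi_{j+1}\,\dop s=\frac16+\Ord(\Delta).
\end{align}
For $x\in\R^d$, define the frozen increment $\zeta_j(x)$ and its centred square by
\begin{align*}
\xi_j:=\Delta^{-1/2}\int\phi_j\,\dop w,\qquad\zeta_j(x):=a(x)\xi_j+N_j,\qquad
Q_j(x):=\zeta_j(x)^{\otimes2}-\psi_nc(x)-2\rho_n\Ls.
\end{align*}
For fixed $x$ these are centred functions of $(\omega_j,\omega_{j+1})$. Hence
$\zeta_j(y_j)$ and $Q_j(y_j)$ have conditional mean zero given $\Hc_j$. Both are
$\Ord(1)$. They approximate the residuals
\begin{align*}
R^{(1)}_j:=U_j^{\otimes2}-\tfrac23c(y_j)-2\rho_n\Ls,\qquad
R^{(2)}_j:=U_j-\Delta^{1/2}b(y_j).
\end{align*}

\begin{proposition}\label{pro:exp}
The arrays $R^{(1)}_j-Q_j(y_j)$ and $R^{(2)}_j-\zeta_j(y_j)$ are negligible.
\end{proposition}

\begin{proof}
Let $M_j:=\Delta^{-1/2}\int\phi_j(s)a(X_s)\,\dop w_s$. Lemma \ref{lem:loc} for $g=b$
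and $g=a$, together with (F2), gives
\begin{align}\label{eq:U}
U_j=\Delta^{1/2}b(y_j)+M_j+N_j+\Ord(\Delta),\qquad
M_j+N_j=\zeta_j(y_j)+\Ord(\Delta^{1/2}).
\end{align}
Since $\E_j(M_j+N_j)=0$, the claim for $R^{(2)}$ follows. From \eqref{eq:U} and
\eqref{eq:tent} we also get $R^{(1)}_j-Q_j(y_j)=\Ord(\Delta^{1/2})$.

It remains to show that $\E_{j-1}R^{(1)}_j=\Ord(\Delta)$. Square the first identity in
\eqref{eq:U} and apply $\E_j$. The products of $b(y_j)$ with $M_j+N_j$ vanish. So do
the products of $M_j$ with $N_j$, because $N_j$ is $\mathcal G_0$-measurable. By
It\^o's isometry,
\begin{align*}
\E_jU_j^{\otimes2}=\frac1\Delta\int\phi_j(s)^2\,\E_jc(X_s)\,\dop s+2\rho_n\Ls
+\Ord(\Delta).
\end{align*}
Hence, by \eqref{eq:tent} and Lemma \ref{lem:loc},
\begin{equation*}
\E_{j-1}R^{(1)}_j=\frac1\Delta\int\phi_j(s)^2\,\E_{j-1}\bigl(c(X_s)-c(y_j)\bigr)\,
\dop s+\Ord(\Delta)=\Ord(\Delta).\qedhere
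\end{equation*}
\end{proof}

\subsection{Uniform law of large numbers}

\begin{lemma}\label{lem:lln}
For $g\in\Cp1$, the function $\gamma\mapsto\nu_0(g(\cdot,\gamma))$ is Lipschitz, and
$\nu_n(g)$ converges to it in probability, uniformly on $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:loc},
$\nu_n(g)(\gamma)=T^{-1}\int_0^Tg(X_s,\gamma)\,\dop s+\Ord(\Delta^{1/2}+k^{-1})$. So
(B2) gives convergence for each $\gamma$. Choose $C$ such that
$|\partial_\gamma g|\le G:=C(1+|x|)^C$. Then $\nu_n(g)$ and its limit have Lipschitz
constants at most $\nu_n(G)=\Ord(1)$ and $\nu_0(G)<\infty$. Uniformity follows by
taking finite nets of $K$.
\end{proof}

\begin{proposition}\label{pro:unif}
Let $g\in\Cp1$, and let $(R_j,V_j)$ be either $(R^{(1)}_j,Q_j(y_j))$ or
$(R^{(2)}_j,\zeta_j(y_j))$. Then
\begin{align}\label{eq:sup}
\sup_K|Z_n(g,R)|=\Ord(1+\sqrt k\,\Delta).
\end{align}
If moreover $k\Delta^2\to0$, and $\gamma_n$ are random points of $K$ converging in
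probability to a constant $\gamma_0$, then
\begin{align}\label{eq:plug}
Z_n(g,R)(\gamma_n)=Z_n(g,V)(\gamma_0)+o_P(1).
\end{align}
\end{proposition}

\begin{proof}
Since $\E_jV_j=0$, (F1) shows that $Z_n(g,V)(\gamma)$ and its gradient are $\Ord(1)$,
with constants independent of $\gamma$. Integrating their $q$-th moments over $K$ and
using (F3), we obtain
\begin{align}\label{eq:holder}
|Z_n(g,V)|_{\mathrm H}=\Ord(1).
\end{align}
The array $V'_j:=R_j-V_j$ is negligible. So, by Lemma \ref{lem:loc},
\begin{align*}
\sup_{\gamma\in K}\bigl|g(y_j,\gamma)[V'_j]
-g(X_{(j-1)\Delta},\gamma)[V'_j-\E_{j-1}V'_j]\bigr|=\Ord(\Delta).
\end{align*}
The subtracted term and its gradient in $\gamma$ are $\Ord(\Delta^{1/2})$ and have
conditional mean zero given $\Hc_{j-1}$. Applying (F1) and (F3) to them as above gives
\begin{align}\label{eq:rem}
\sup_K|Z_n(g,V')|=\Ord(\Delta^{1/2}+\sqrt k\,\Delta).
\end{align}
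Both claims follow from \eqref{eq:holder} and \eqref{eq:rem}.
\end{proof}

\subsection{Asymptotic normality}

We call $(\Xi_j)_{j\ge0}$ a \emph{two-block sequence} if
$\Xi_j=\Phi_n(\omega_j,\omega_{j+1})$ for a measurable map $\Phi_n$ into a fixed
Euclidean space, $\E\Xi_j=0$ and $\Xi_j=\Ord(1)$. The long-run covariance of real
two-block sequences $F$ and $G$ is
\begin{align*}
\langle F,G\rangle:=\sum_{l=0}^2\E(F_1G_l).
\end{align*}
By stationarity it is a symmetric bilinear form.

\begin{proposition}\label{pro:clt}
Let $\Xi$ be a two-block sequence, let $g\in\Cp1$ depend only on $x$, and put
$F_j(x):=g(x)[\Xi_j]$. If $\langle F(x),F(x)\rangle\to\sigma^2(x)$ for every $x$, then
\begin{align*}
\frac1{\sqrt k}\sum_jF_j(y_j)\cl\mathcal N\bigl(0,\nu_0(\sigma^2)\bigr).
\end{align*}
\end{proposition}

\begin{proof}
The variable $\pi_j:=\E_{j+1}\Xi_j$ is a centred function of $\omega_j$. Hence
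$\mu_j:=\Xi_j-\pi_j+\pi_{j+1}$ is a two-block sequence with $\E_{j+1}\mu_j=0$. By
Lemma \ref{lem:loc}, $g(y_j)-g(y_{j-1})=\Ord(\Delta^{1/2})$. Summation by parts and
(F1) give
\begin{align*}
\sum_jg(y_j)[\Xi_j-\mu_j]=\sum_{j=2}^{k-2}\bigl(g(y_j)-g(y_{j-1})\bigr)[\pi_j]+\Ord(1)
=\Ord(\sqrt{k\Delta}+1),
\end{align*}
which is $o_P(\sqrt k)$. It therefore suffices to apply (F4) to
$k^{-1/2}g(y_j)[\mu_j]$. These are martingale differences for $(\Hc_{j+2})_j$, and
their fourth moments sum to $\Ord(1/k)$.

Let $\Sigma_n:=\E\mu_j^{\otimes2}$, which is bounded in $n$. We have
\begin{align*}
\E(\Xi_j-\pi_j)^{\otimes2}+\E\pi_{j+1}^{\otimes2}=\E\Xi_j^{\otimes2},\qquad
\E\bigl((\Xi_j-\pi_j)\pi_{j+1}^\top\bigr)=\E(\Xi_j\Xi_{j+1}^\top),
\end{align*}
so that $g(x)^{\otimes2}[\Sigma_n]=\langle F(x),F(x)\rangle$. Also
$\E_j\mu_j^{\otimes2}=\Sigma_n$. By (F1), Lemma \ref{lem:lln} and dominated
convergence, in this order,
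\begin{align*}
\frac1k\sum_j\bigl(g(y_j)[\mu_j]\bigr)^2
&=\nu_n(g^{\otimes2})[\Sigma_n]+\Ord(k^{-1/2})\\
&=\nu_0\bigl(g^{\otimes2}[\Sigma_n]\bigr)+o_P(1)\cp\nu_0(\sigma^2).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:score}
Let $B$ be a symmetric matrix. Let $A,f\in\Cp1$ depend only on $x$ and take values in
the symmetric matrices and in $\R^d$ respectively. Then
\begin{align*}
\frac1{\sqrt k}\sum_j\Bigl(B[D_j]+A(y_j)[Q_j(y_j)]+f(y_j)[\zeta_j(y_j)]\Bigr)
\cl\mathcal N\bigl(0,\nu_0(\sigma^2)\bigr),
\end{align*}
where
\begin{align*}
\sigma^2=\Var(\eta^\top B\eta)+\tr(B\Ls B\Ls)
+\tr\{AcAc+4\rho AcA\Ls+12\rho^2A\Ls A\Ls\}+f^\top cf.
\end{align*}
\end{theorem}

\begin{proof}
Let $\Xi_j$ list the entries of $D_j$, $\xi_j$ and $N_j$, and the centred products of
two entries of $(\xi_j,N_j)$. This is a two-block sequence. The summand equals
$g(y_j)[\Xi_j]$, where the entries of $g$ are fixed polynomials in those of $B$, $A$,
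$f$ and $a$. By Proposition \ref{pro:clt}, we need only show that, for fixed $x$, the
long-run variance of $B[D]+A[Q]+f[\zeta]$ tends to $\sigma^2(x)$. We omit $x$ from the
notation.

\medskip\noindent\textbf{(Step 1): terms without $D$.}
The $\xi_j$ are jointly Gaussian, with covariances given by \eqref{eq:tent}. The $e_j$
are i.i.d., independent of $w$, and converge in law to $\mathcal N(0,\rho\Ls)$ by the
classical central limit theorem. Hence $(\zeta_0,\zeta_1,\zeta_2)$ converges in law to
a centred Gaussian vector whose autocovariances at lags $0$ and $\pm1$ are
\begin{align}\label{eq:Gamma}
\Gamma_0=\tfrac23c+2\rho\Ls,\qquad\Gamma_1=\tfrac16c-\rho\Ls.
\end{align}
All moments converge too, because $\zeta_j=\Ord(1)$. If $(G,G')$ is centred Gaussian
and $\Gamma:=\E(GG'^\top)$ is symmetric, then its third moments vanish and Isserlis'
formula gives $\Cov(G^\top AG,G'^\top AG')=2\,\tr(A\Gamma A\Gamma)$. Therefore
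\begin{align*}
\langle A[Q],f[\zeta]\rangle&\to0,\\
\langle f[\zeta],f[\zeta]\rangle&\to f^\top(\Gamma_0+2\Gamma_1)f=f^\top cf,\\
\langle A[Q],A[Q]\rangle&\to2\,\tr(A\Gamma_0A\Gamma_0)+4\,\tr(A\Gamma_1A\Gamma_1)\\
&\qquad=\tr\{AcAc+4\rho AcA\Ls+12\rho^2A\Ls A\Ls\}.
\end{align*}

\noindent\textbf{(Step 2): terms with $D$.}
Write $B[\delta_i]=\frac12(s_i+s_{i+1})-t_i$, where $s_i:=\eta_i^\top B\eta_i-B[\Ls]$
and $t_i:=\eta_i^\top B\eta_{i+1}$. The variables $s_0,t_0,s_1,t_1,\ldots$ are centred
and pairwise uncorrelated. As $(\delta_i)$ is stationary and $1$-dependent,
\begin{align*}
\langle B[D],B[D]\rangle=\sum_{l=0}^2\E\bigl(B[\delta_1]B[\delta_l]\bigr)
=\E s_0^2+\E t_0^2=\Var(\eta^\top B\eta)+\tr(B\Ls B\Ls).
\end{align*}
In the two cross covariances, every term containing $\xi_l$ vanishes, since $\xi_l$ is
independent of the noise and both $\xi_l$ and $D_1$ are centred. The linear one then
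telescopes:
\begin{align*}
\langle B[D],f[\zeta]\rangle=\E\bigl(B[D_1]\,f[e_3-e_0]\bigr)=0,
\end{align*}
because $D_1$ is a function of $(\omega_1,\omega_2)$. The quadratic one,
$\langle B[D],A[Q]\rangle$, is a fixed linear combination of entries of the matrices
\begin{align*}
\E\bigl(B[D_1]\,e_le_{l'}^\top\bigr)
=\rho_np^{-3/2}\sum_{i,i',i''}\E\bigl(B[\delta_i]\,\eta_{i'}\eta_{i''}^\top\bigr),
\qquad0\le l,l'\le3,
\end{align*}
where $i,i',i''$ run over the blocks $1,l,l'$. By independence and centring, a summand
vanishes unless $i',i''\in\{i,i+1\}$. At most $4p$ bounded summands remain, so
$\langle B[D],A[Q]\rangle=\Ord(p^{-1/2})\to0$.
\end{proof}

\subsection{Proofs of results in Section 3.1}

\begin{proof}[Proof of Lemma \ref{lem:Lambda}]
Expand the squares in $\hat\Lambda$. By (F2), $X_{(i+1)h}-X_{ih}=\Ord(h^{1/2})$. With
$\mathcal F_i:=\sigma(X,(\eta_l)_{l<i})$, (F1) applies both to $\delta_i$ and to the
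cross terms $(X_{(i+1)h}-X_{ih})(\eta_{i+1}-\eta_i)^\top$. Hence
\begin{align}\label{eq:Lambda}
\hat\Lambda-\Ls=\frac1n\sum_{i=0}^{n-1}\delta_i+\Ord\bigl(h+\sqrt{h/n}\bigr),
\end{align}
and the first term on the right is $\Ord(n^{-1/2})$.
\end{proof}

The matrix $\hat L:=\rho_n\hat\Lambda$ is positive semi-definite and
$\hat L\cp\rho\Ls$. So $\hat\gamma:=(\hat\alpha,\hat\beta,\hat L)\in K$ with
probability tending to one, and we work on this event. Put
$\tilde c(x,\alpha):=c(x,\alpha)-c(x)$ and $\tilde b(x,\beta):=b(x,\beta)-b(x)$.

\begin{proof}[Proof of Theorem \ref{thm:cons}]
By the definition of the residuals,
\begin{align*}
\frac{\mathbb L_{1,n}(\alpha|\hat\Lambda)}k
=-\frac{3Z_n(S^{-1},R^{(1)})}{4\sqrt k}
-\frac12\nu_n\bigl(S^{-1}[c(\cdot,\alpha^\star)]+\log\det S\bigr)
-\frac{3\rho_n}2\nu_n\bigl(S^{-1}[\Ls]\bigr),
\end{align*}
with the right side evaluated at $(\alpha,\hat L)$. Similarly,
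\begin{align*}
\frac{\mathbb L_{2,n}(\beta|\hat\Lambda,\hat\alpha)
-\mathbb L_{2,n}(\beta^\star|\hat\Lambda,\hat\alpha)}T
=\frac{Z_n(S^{-1}\tilde b,R^{(2)})}{\sqrt T}
-\frac12\nu_n\bigl(S^{-1}[\tilde b^{\otimes2}]\bigr),
\end{align*}
with the right side evaluated at $(\hat\alpha,\beta,\hat L)$. By \eqref{eq:sup}, the
suprema of the two terms containing $Z_n$ are $\Ord(k^{-1/2}+\Delta)$ and
$\Ord(T^{-1/2}+\Delta^{1/2})$, so they tend to zero.

By Lemma \ref{lem:lln}, the first expression equals $\mathbb Y_1(\alpha)$ plus a
constant plus $o_P(1)$, uniformly in $\alpha$. As $\hat\alpha$ maximises it, (B6) gives
\begin{align*}
\chi|\hat\alpha-\alpha^\star|^2\le\mathbb Y_1(\alpha^\star)-\mathbb Y_1(\hat\alpha)
\le o_P(1).
\end{align*}
Thus $\hat\alpha\cp\alpha^\star$. By Lemma \ref{lem:lln} again, the second expression
now equals $\mathbb Y_2(\beta)+o_P(1)$ uniformly in $\beta$, and
$\hat\beta\cp\beta^\star$ follows in the same way.
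\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(Step 1): non-degeneracy.}
Differentiation under $\nu_0$ gives
$\partial_{\alpha^\kappa}\mathbb Y_1=-\frac23\nu_0(A_\kappa[\tilde c])$ and
$\partial_{\beta^\lambda}\mathbb Y_2=-\nu_0(f_\lambda[\tilde b])$. Since $\tilde c$ and
$\tilde b$ vanish at the true values, the Hessians there are $-J_2$ and $-J_3$. By
(B6), the eigenvalues of $J_2$ and $J_3$ are at least $2\chi$.

\medskip\noindent\textbf{(Step 2): the score equations.}
By Theorem \ref{thm:cons}, $\hat\gamma\cp\gamma^\star$. With probability tending to
one, $\hat\alpha$ and $\hat\beta$ are therefore interior maximisers and satisfy
\begin{align*}
\sum_jA_\kappa(y_j,\hat\gamma)\bigl[U_j^{\otimes2}
-\tfrac23S(y_j,\hat\alpha,\hat L)\bigr]=0,\qquad
\sum_jf_\lambda(y_j,\hat\gamma)\bigl[U_j-\Delta^{1/2}b(y_j,\hat\beta)\bigr]=0.
\end{align*}
With all functions evaluated at $\hat\gamma$, these equations read
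\begin{align*}
Z_{2,n}^\kappa:=Z_n(A_\kappa,R^{(1)})
&=\tfrac23\sqrt k\,\nu_n(A_\kappa[\tilde c])
+2\rho_n\sqrt k\,\nu_n(A_\kappa)[\hat\Lambda-\Ls],\\
Z_{3,n}^\lambda:=Z_n(f_\lambda,R^{(2)})&=\sqrt T\,\nu_n(f_\lambda[\tilde b]).
\end{align*}
By Lemma \ref{lem:Lambda}, the term containing $\hat\Lambda-\Ls$ is
$O_P(p^{-1/2}+\sqrt k\,h)=o_P(1)$. Taylor's formula gives
\begin{align*}
\bigl|\tilde c(x,\alpha)-\partial_\alpha c(x,\alpha)(\alpha-\alpha^\star)\bigr|
\le C(1+|x|)^C|\alpha-\alpha^\star|^2,
\end{align*}
and likewise for $\tilde b$. Apply Lemma \ref{lem:lln} to
$A_\kappa[\partial_{\alpha^{\kappa'}}c]$ and
$f_\lambda[\partial_{\beta^{\lambda'}}b]$, and use $\hat\gamma\cp\gamma^\star$. This
yields
\begin{align}\label{eq:lin}
\begin{split}
Z_{2,n}&=(J_2+o_P(1))\sqrt k\,(\hat\alpha-\alpha^\star)+o_P(1),\\
Z_{3,n}&=(J_3+o_P(1))\sqrt T\,(\hat\beta-\beta^\star).
\end{split}
\end{align}

\noindent\textbf{(Step 3): the limit law.}
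Since $nh^2=k\Delta^2/p\to0$ and $D_0,D_{k-1}=\Ord(1)$, \eqref{eq:Lambda} gives
\begin{align*}
Z_{1,n}:=\sqrt n\,(\hat\Lambda-\Ls)=\frac1{\sqrt k}\sum_jD_j+o_P(1).
\end{align*}
Take a symmetric matrix $B$ and vectors $u\in\R^{m_1}$ and $v\in\R^{m_2}$. Put
$A:=\sum_\kappa u^\kappa A_\kappa(\cdot,\gamma^\star)$ and
$f:=\sum_\lambda v^\lambda f_\lambda(\cdot,\gamma^\star)$. By \eqref{eq:plug},
$B[Z_{1,n}]+u[Z_{2,n}]+v[Z_{3,n}]$ differs by $o_P(1)$ from the sum in Theorem
\ref{thm:score}. Its limit variance is
\begin{align*}
\nu_0(\sigma^2)=\sum_{l_1,\ldots,l_4=1}^dB^{l_1,l_2}B^{l_3,l_4}
W_1^{(l_1,l_2),(l_3,l_4)}+u^\top W_2u+v^\top W_3v.
\end{align*}
By the Cram\'er--Wold device,
\begin{align*}
(\mathrm{vech}\,Z_{1,n},Z_{2,n},Z_{3,n})\cl
\mathcal N\bigl(0,\mathrm{diag}(W_1,W_2,W_3)\bigr).
\end{align*}
The theorem follows from \eqref{eq:lin}, Step 1 and Slutsky's lemma.
\end{proof}

\begin{remark}
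The drift estimator of \cite{NU19} maximises $\mathbb L_{2,n}(\cdot|0,\hat\alpha_n)$,
and there $\mathbb Y_2$ is defined with $c(\cdot,\alpha^\star)$ in place of
$S_{\alpha^\star}$. The proof covers this variant as well. One evaluates the drift
terms at $L=0$ and applies \eqref{eq:plug} to them with
$\gamma_0=(\alpha^\star,\beta^\star,0)$. Then
$f_\lambda=c^{-1}\partial_{\beta^\lambda}b$ and $W_3=J_3$, so the last block of the
limit covariance becomes $J_3^{-1}$.
\end{remark}

\end{document}
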